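# The affine positivity conjecture is false: counterexamples, sharp decay, and a corrected Hudson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge, Berge and Luef expressed the scalogram as a convolution of affine Wigner distributions. They conjectured that the Klauder wavelets are the only functions whose affine Wigner distribution is nonnegative. We disprove this conjecture and determine exactly which generalized Morse wavelets have a nonnegative distribution. We also show that every $L^2$ function with a nonnegative distribution is analytic and zero-free, has unimodal modulus, and decays at a rate between $e^{-c\sqrt r}$ and $e^{-Cr^{3/2}}$. Both exponents are sharp. The conjecture holds for functions that are a power of $r$ times a function analytic at the origin, and "analytic" cannot be weakened to "smooth".

## 1. Introduction

Let $\mathcal H=L^2((0,\infty),dr/r)$ and $\lambda(u)=u/(1-e^{-u})$. The *affine Wigner distribution* [1, 2, 4] of $\psi\in\mathcal H$ is
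$$
W^\psi(x,a)=\int_{\mathbb R}\varphi_a(u)e^{-2\pi ixu}\,du,\qquad \varphi_a(u)=\psi(a\lambda(u))\,\overline{\psi(a\lambda(-u))},
$$
where $x\in\mathbb R$, $a>0$, and the Fourier transform is taken in the $L^2$ sense. Put
$$
\mathcal P=\{\psi\in\mathcal H\setminus\{0\}: W^\psi\ge0\text{ a.e.}\},\qquad \mathbb H=\{\operatorname{Re}z>0\},\qquad \mathbb S=\mathbb C\setminus(-\infty,0].
$$

### Previous results

The main theorem of [1] writes the scalogram as an affine convolution of two affine Wigner distributions. With $U(x,a)\phi(r)=e^{2\pi ixr}\phi(ar)$, the underlying identity is
$$
|\langle\psi,U(x,a)\phi\rangle_{\mathcal H}|^2=\iint W^\psi(y,b)\,W^\phi(y-bx,ab)\,\frac{dy\,db}{b},\qquad \psi,\phi\in\mathcal H; \tag{1.1}
$$
see [1, Proposition 3.2 and §5]. We call the left side the scalogram of $\psi$ with window $\phi$. The formula is a convolution of nonnegative densities when $\psi,\phi\in\mathcal P$, so one wants to know $\mathcal P$.

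For the classical Wigner distribution, Hudson [5] proved that only Gaussians give nonnegative distributions. In the affine case, $\mathcal P$ is known to contain the *Klauder wavelets*
$$
Cr^\alpha e^{-\beta r},\qquad C\neq0,\quad\alpha,\beta\in\mathbb H;
$$
see Flandrin [3], Molnár–Benedict–Bertrand [9], and [1, §9]. The **affine positivity conjecture** [1, §9] says that $\mathcal P$ contains nothing else. To my knowledge it has remained open.

Recently Kam [6] reported, with partly numerical arguments, that Hudson's theorem fails for the $SU(1,1)$ Wigner function on the hyperboloid. That is a different distribution. His examples are finite superpositions of weight states. Their affine analogues are $r^\alpha e^{-\beta r}p(r)$ with $p$ a nonconstant polynomial, and by Theorem 5 below these never belong to $\mathcal P$.

### New results

The first theorem disproves the conjecture and decides positivity for all generalized Morse wavelets [7], allowing complex parameters.

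**Theorem 1.** *Let $\alpha,c\in\mathbb H$ and $\gamma>0$. Then $r^\alpha e^{-cr^\gamma}\in\mathcal P$ if and only if*
$$
|\arg c|+\pi|\gamma-1|\le\pi/2 .
$$
*In particular, $r^\alpha e^{-r^\gamma}\in\mathcal P$ if and only if $\frac12\le\gamma\le\frac32$.*

No finite-parameter family exhausts $\mathcal P$, because each Klauder wavelet has an infinite-dimensional ball of admissible perturbations.

**Theorem 2.** *There is an absolute constant $\varepsilon_0>0$ with the following property. If $\alpha,\beta\in\mathbb H$, and $E$ is holomorphic in $|\operatorname{Im}\zeta|<4\pi$ with $|E(\zeta)|\le\varepsilon_0\operatorname{Re}\alpha/(1+|\zeta|^2)$, then $r^\alpha e^{-\beta r+E(\log r)}\in\mathcal P$.*

By (1.1), the scalogram of any $\psi\in\mathcal P$ with any window from these two theorems has no zeros (Lemma 7). For Klauder windows, this absence of zeros already forces analyticity.

**Theorem 3.** *If $\psi\in\mathcal H$ is orthogonal to no Klauder wavelet, then $\psi=e^g$ a.e. for some function $g$ holomorphic on $\mathbb S$.*

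This leads to a structure theorem for all of $\mathcal P$, with no regularity assumption.

**Theorem 4.** *After modification on a null set, every $\psi\in\mathcal P$ has the following properties.*

1. *The function $\zeta\mapsto\psi(e^\zeta)$ extends holomorphically to $|\operatorname{Im}\zeta|<2\pi$ and has no zeros in $|\operatorname{Im}\zeta|\le\pi$.*
2. *There are $r_0>0$, $b\ge0$ and a positive measure $\mu$ on $[0,\infty)$, with $(b,\mu)\neq(0,0)$, such that*
$$
\frac{d}{dr}\log|\psi(r)|^2=\frac{r_0-r}{\sqrt r}\Big(b+\int\frac{d\mu(t)}{r+t}\Big),\qquad r>0.
$$
3. *There are $c,C>0$ such that $e^{-Cr^{3/2}}\le|\psi(r)|\le e^{-c\sqrt r}$ for all large $r$.*

By Theorem 1, both exponents in (3) are attained. Finally, we prove a corrected form of the conjecture.

**Theorem 5.** *A function $\psi\in\mathcal P$ is a Klauder wavelet if and only if, for some $\alpha\in\mathbb C$ and $\epsilon>0$, the function $r^{-\alpha}\psi(r)$ agrees on $(0,\epsilon)$ with a function holomorphic in $0<|z|<\epsilon$.*

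Smoothness at the origin is not enough. Take $E(\zeta)=i\eta e^{-\zeta^2}$ in Theorem 2, with $\eta\ne0$ real and small. The resulting $\psi\in\mathcal P$ is not a Klauder wavelet. Yet it has the same modulus as $r^\alpha e^{-\beta r}$, and $r^{-\alpha}\psi\in C^\infty[0,\infty)$ has the same Taylor series at $0$ as $e^{-\beta r}$.

We do not claim a parametrization of all of $\mathcal P$.

## 2. Preliminaries and a first counterexample

We write $\widehat f(\xi)=\int f(u)e^{i\xi u}du$, and "p.d." means continuous and positive definite. Sums over $k$ run over $k=2\pi,4\pi,6\pi,\dots$. The constant $C$ may change from line to line.

### The function $\lambda$

On $\Omega=\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge2\pi\}$, let $\Lambda=\log\lambda$ with $\Lambda(0)=0$. Then
$$
\lambda(u)-\lambda(-u)=u,\qquad\Lambda(u)-\Lambda(-u)=u,\qquad\Lambda'(u)=\frac1u-\frac1{e^u-1}.
$$
For $\operatorname{Re}u>0$, both $u$ and $1-e^{-u}$ lie in $\mathbb H$. Hence
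$$
|\operatorname{Im}\Lambda(u)|<\pi\quad(\operatorname{Re}u>0),\qquad|\operatorname{Im}\Lambda(u)|\le\pi+|\operatorname{Im}u|\quad(u\in\Omega). \tag{2.1}
$$
On the imaginary axis we put
$$
q(\theta):=\lambda(2i\theta)=\frac{\theta}{\sin\theta}e^{i\theta}=\theta\cot\theta+i\theta,\qquad|\theta|<\pi .
$$
Every $z\in\mathbb S$ can be written as $aq(\theta)$, with $\theta=\arg z$ and $a=|z|\sin\theta/\theta$.

### Positive definite functions

Call $N\in C^2(\mathbb R)$ an *exponent* if $N(-u)=\overline{N(u)}$ and $-N''$ is p.d. The exponents form a convex cone containing $s+itu$ for all $s,t\in\mathbb R$. By Bochner's theorem, an exponent has the form
$$
N(u)=N(0)+N'(0)u+\int(e^{iu\xi}-1-iu\xi)\,\xi^{-2}\,d\nu(\xi),
$$
with $\nu$ finite and positive, $N(0)$ real and $N'(0)$ imaginary. This is Kolmogorov's form of the Lévy–Khintchine formula [8, Ch. 5]. So **$e^N$ is p.d. for every exponent $N$**.

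**Lemma 6.** *Let $N\in C^2(\mathbb R)$ satisfy $N(-u)=\overline{N(u)}$ and $N''\to0$ at $\pm\infty$. If the distribution $\widehat{-N''}$ agrees on $\mathbb R\setminus\{0\}$ with a nonnegative integrable function $n$, then $N$ is an exponent.*

*Proof.* The difference between $-N''$ and the inverse Fourier transform of $n$ has Fourier transform supported at $0$, so it is a polynomial. It tends to zero at infinity, so it vanishes. ∎

We also use the standard theorem on analytic characteristic functions [8, §7.1].

**Fact A.** *Let $\varphi\not\equiv0$ be p.d. Suppose that it continues holomorphically from a real neighbourhood of $0$ to a neighbourhood of the segment $i(-Y,Y)$. Then its Bochner integral converges and is holomorphic in $|\operatorname{Im}u|<Y$. Consequently $|\varphi(u)|\le\varphi(i\operatorname{Im}u)$ there, and $\log\varphi(iy)$ is convex on $(-Y,Y)$.*

### Klauder wavelets

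The product formula for $\sinh$ and the partial fraction expansion of $\coth$ give
$$
N_0(u):=\Lambda(u)+\Lambda(-u)=2\log\frac{u/2}{\sinh(u/2)}=-2\sum_k\log\Big(1+\frac{u^2}{k^2}\Big),
$$
$$
\lambda(u)+\lambda(-u)=u\coth\frac u2=2+4\sum_k\Big(1-\frac{k^2}{u^2+k^2}\Big).
$$
Each $k^2/(u^2+k^2)$ is smooth and p.d., so $-u\coth(u/2)$ is an exponent. Since $(\log(1+u^2/k^2))''=\int|\xi|e^{-k|\xi|}e^{-iu\xi}d\xi$, the function $N_0$ is also an exponent, with
$$
\widehat{-N_0''}(\xi)=\frac{4\pi|\xi|}{e^{2\pi|\xi|}-1}\ge4\pi|\xi|e^{-2\pi|\xi|}. \tag{2.2}
$$
These two exponents are familiar from Lévy's stochastic area formula.

For $\psi=r^\alpha e^{-\beta r}$ we have
$$
\log\varphi_a(u)=\operatorname{Re}\alpha\,\big(2\log a+N_0(u)\big)-a\operatorname{Re}\beta\;u\coth\frac u2+i(\operatorname{Im}\alpha-a\operatorname{Im}\beta)u. \tag{2.3}
$$
This is an exponent, which recovers the known positivity for Klauder wavelets.

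### A short counterexample

Observe that
$$
\Big(\sqrt{\lambda(u)}+\sqrt{\lambda(-u)}\Big)^2=u\coth\frac u2+\frac{u}{\sinh(u/2)}=u\coth\frac u4 .
$$
For $\psi(r)=re^{-\sqrt r}$, the classical subordination formula therefore gives
$$
\varphi_a(u)=a^2e^{N_0(u)}e^{-\sqrt{au\coth(u/4)}}=a^2\int_0^\infty e^{N_0(u)-tau\coth(u/4)}\,\frac{e^{-1/(4t)}}{2\sqrt{\pi}\,t^{3/2}}\,dt .
$$
This is a positive mixture of p.d. functions, and it is integrable in $u$. Thus $W^\psi\ge0$ everywhere, and the conjecture is false.

**Lemma 7.** *Let $\phi\in\mathcal P$ be $r^\alpha$ times a bounded, continuous, zero-free function, where $\alpha\in\mathbb H$. Then $\langle\psi,U(x,a)\phi\rangle\neq0$ for all $\psi\in\mathcal P$ and all $(x,a)$.*

*Proof.* For each $b>0$, the function $\phi(b\lambda(u))\overline{\phi(b\lambda(-u))}$ is nonzero and is $O(e^{\operatorname{Re}\alpha\,N_0(u)})$, so it decays exponentially. Thus $W^\phi(\cdot,b)$ is real-analytic and not identically zero. Hence $W^\phi>0$ a.e. Also $W^\psi\ge0$, and $W^\psi\neq0$ by (1.1) with window $\psi$. So the right side of (1.1) is positive. ∎

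## 3. Proof of Theorem 1

### Necessity

Let $\psi=r^\alpha e^{-cr^\gamma}\in\mathcal P$. Each $\varphi_a$ is p.d. and holomorphic in $|\operatorname{Im}u|<2\pi$. By Fact A,
$$
\tfrac12\log\varphi_a(2i\theta)=\operatorname{Re}\big[\alpha(\log a+\Lambda(2i\theta))\big]-|c|a^\gamma w(\theta),\qquad w(\theta)=\Big(\frac\theta{\sin\theta}\Big)^{\gamma}\cos(\gamma\theta+\arg c),
$$
is convex on $(-\pi,\pi)$. Dividing by $a^\gamma$ and letting $a\to\infty$ shows that $w$ is concave. Also $w(0)>0$.

If $\gamma\pi+\arg c>3\pi/2$, then on $(0,\pi)$ the function $w$ becomes negative and then positive again. If $\gamma\pi+\arg c<\pi/2$, then $w(\theta)\to+\infty$ as $\theta\to\pi$. Both contradict concavity, so $|\pi(\gamma-1)+\arg c|\le\pi/2$. Applying this argument to $w(-\theta)$ gives $|\pi(\gamma-1)-\arg c|\le\pi/2$. Together these are the stated condition.

### Sufficiency

Put $\delta=\gamma-1$. The case $\delta=0$ is (2.3), so assume $0<|\delta|\le\frac12$.

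**Proposition 8.** *On $\xi>0$, the Fourier transform of the tempered function $\lambda^\gamma$ is a function $T$ satisfying*
$$
|T(\xi)|\le C\xi^{-1-\gamma}e^{-\pi\xi},\qquad -T(\xi)\in\{se^{it}:s\ge0,\ |t|\le\pi|\delta|\}.
$$

*Proof.* **Step 1: a formula for $T$.** Let $\mathcal C$ be the contour that runs from $-\infty+i\pi$ to $i\pi$ and then along the ray $i\pi+(1+i)t$, $t\ge0$. On $\mathcal C$, both $-iu$ and $1-e^{-u}$ lie in $\mathbb H$. With principal powers,
$$
\lambda(u)^\gamma=e^{i\pi\gamma/2}(-iu)^\gamma(1-e^{-u})^{-\gamma},\qquad u\in\mathcal C .
$$
For $\operatorname{Re}\xi>0$ and $0\le\operatorname{Im}\xi<\gamma$, define the absolutely convergent integrals
$$
T(\xi)=\int_{\mathcal C}\lambda(u)^\gamma e^{i\xi u}du,\qquad J(\xi)=\int_{\mathcal C}(1-e^{-u})^{-\gamma}e^{i\xi u}du .
$$

When $\operatorname{Im}\xi>0$, Cauchy's theorem lets us replace $\mathcal C$ by $\mathbb R$ in $T$. Since $\lambda(u)^\gamma e^{-\epsilon u}\to\lambda(u)^\gamma$ as tempered distributions when $\epsilon\downarrow0$, the function $T$ is the Fourier transform of $\lambda^\gamma$ on $(0,\infty)$.

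When $\operatorname{Im}\xi>0$ we can likewise replace $\mathcal C$ by $\mathbb R+i\pi$ in $J$. Euler's beta integral gives
$$
J(\xi)=e^{-\pi\xi}\,\frac{\Gamma(-i\xi)\Gamma(\gamma+i\xi)}{\Gamma(\gamma)} .
$$
By continuity this holds for real $\xi>0$, which we assume from now on. Let $\Psi=\Gamma'/\Gamma$. The identity $\Gamma(-i\xi)\Gamma(1+i\xi)=i\pi/\sinh\pi\xi$ gives $J=2\pi iB/\Gamma(\gamma)$, where
$$
B(\xi)=\frac{1}{e^{2\pi\xi}-1}\,\frac{\Gamma(\gamma+i\xi)}{\Gamma(1+i\xi)}=\sum_ke^{L(\xi)-k\xi},\qquad L(\xi)=\int_1^\gamma\Psi(\sigma+i\xi)\,d\sigma .
$$

On $\mathcal C$ we have $\operatorname{Im}u\ge\pi$ and
$$
(-iu)^\gamma=\frac{(iu)^2}{\Gamma(2-\gamma)}\int_0^\infty y^{1-\gamma}e^{iuy}dy .
$$
Fubini's theorem now yields
$$
-T(\xi)=\frac{2\pi}{\Gamma(\gamma)\Gamma(2-\gamma)}\int_0^\infty y^{1-\gamma}\,e^{i\pi\delta/2}B''(\xi+y)\,dy. \tag{3.1}
$$
Here
$$
B''=\sum_kk^2e^{L-k\xi}Q_k,\qquad Q_k=\Big(1-\frac{L'}k\Big)^2+\frac{L''}{k^2}. \tag{3.2}
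$$

**Step 2: estimates for $L$.** Let
$$
v(\sigma,\xi)=\operatorname{Im}\Psi(\sigma+i\xi)=\sum_{n\ge0}\frac{\xi}{(n+\sigma)^2+\xi^2}.
$$
Then $v_0(\xi):=v(\frac12,\xi)=\frac\pi2\tanh\pi\xi$, and the series shows that $0\le v\le\pi/2$ for $\sigma\ge\frac12$, $\xi>0$.

The function $v$ is bounded and harmonic in $\sigma>\frac12$. So $v(\sigma,\cdot)=p*v_0$, where $p$ is a Poisson kernel. Hence $v_\xi\ge0$, and for $\xi>0$,
$$
v_{\xi\xi}(\sigma,\xi)=\int_0^\infty\big(p(\xi-s)-p(\xi+s)\big)v_0''(s)\,ds\le0 .
$$
Averaging in $\sigma$, we obtain for $\xi>0$
$$
0\le\frac{\operatorname{Im}L}{\delta}\le\frac\pi2,\qquad\frac{\operatorname{Im}L'}{\delta}\ge0,\qquad\frac{\operatorname{Im}L''}{\delta}\le0. \tag{3.3}
$$

For $j=1,2$ we have $|\Psi^{(j)}(\sigma+i\xi)|\le|\Psi^{(j)}(\sigma)|$. The right side decreases in $\sigma$, so its mean between $1$ and $\gamma$ is at most its mean over $[\frac12,1]$. The latter mean is $4\log2<\pi$ for $j=1$, and $2\pi^2/3$ for $j=2$. Since $k\ge2\pi$,
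$$
|L'|/k\le|\delta|/2,\qquad|L''|/k^2\le|\delta|/6. \tag{3.4}
$$

**Step 3: the sector.** By (3.4),
$$
|Q_k-1|\le|\delta|+\frac{\delta^2}4+\frac{|\delta|}6\le\frac32|\delta|<1 .
$$
Therefore $|\arg Q_k|\le\arcsin(\frac32|\delta|)\le\frac{3\pi}4|\delta|$. Moreover,
$$
\operatorname{Im}Q_k=-2\Big(1-\frac{\operatorname{Re}L'}k\Big)\frac{\operatorname{Im}L'}k+\frac{\operatorname{Im}L''}{k^2},
$$
so $\delta^{-1}\operatorname{Im}Q_k\le0$ by (3.3) and (3.4). It follows that
$$
\frac1\delta\Big(\frac{\pi\delta}2+\operatorname{Im}L+\arg Q_k\Big)\in\Big[-\frac\pi4,\ \pi\Big].
$$
Thus every term of $e^{i\pi\delta/2}B''$ lies in the sector $|\arg z|\le\pi|\delta|$. This sector is a closed convex cone, so by (3.1) it contains $-T(\xi)$.

Finally, $|L'|\le\pi/2$ gives $|e^{L(\xi)}|\le Ce^{\pi\xi/2}$. Hence $|B''(\xi)|\le C\xi^{-3}e^{-\pi\xi}$ by (3.2), and (3.1) gives the bound on $T$. ∎

Now let $N(u)=-c\lambda(u)^\gamma-\bar c\lambda(-u)^\gamma$. Since $\gamma<2$, we have $N''\to0$ at $\pm\infty$. Since $\lambda^\gamma$ is real, its Fourier transform on $\xi<0$ is $T(\xi):=\overline{T(-\xi)}$. Thus, for $\xi\ne0$,
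$$
\widehat{-N''}(\xi)=2\xi^2\operatorname{Re}\big(-cT(\xi)\big).
$$
By Proposition 8 this function is integrable, and it is nonnegative when $|\arg c|+\pi|\delta|\le\pi/2$. So $N$ is an exponent by Lemma 6.

For $\psi=r^\alpha e^{-cr^\gamma}$, the function
$$
\log\varphi_a=\operatorname{Re}\alpha\,(2\log a+N_0)+iu\operatorname{Im}\alpha+a^\gamma N
$$
is therefore an exponent. Hence $W^\psi\ge0$ everywhere. ∎

## 4. Proof of Theorem 2

Put $\varepsilon=\varepsilon_0\operatorname{Re}\alpha$, fix $a>0$, and let $V(u)=E(\log a+\Lambda(u))$. All constants in this section are absolute. In particular they do not depend on $a$.

We work in $\Omega\cap\{|\operatorname{Im}u|\le2\pi+1\}$, where $|\operatorname{Im}\Lambda|\le3\pi+1$ by (2.1). Cauchy's estimates give
$$
|E'(\zeta)|+|E''(\zeta)|\le\frac{C\varepsilon}{1+(\operatorname{Re}\zeta)^2}\qquad(|\operatorname{Im}\zeta|\le3\pi+1).
$$
Uniformly in $\operatorname{Im}u$, we have $\Lambda'(u)\to1$ as $\operatorname{Re}u\to-\infty$ and $u\Lambda'(u)\to1$ as $\operatorname{Re}u\to+\infty$. Hence $|\Lambda'|\le2\operatorname{Re}\Lambda'$ when $|\operatorname{Re}u|$ is large. Also $V',V''\to0$ as $|\operatorname{Re}u|\to\infty$, because $|\operatorname{Re}\Lambda|\to\infty$ while $\Lambda'$ and $\Lambda''$ stay bounded.

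On horizontal lines, substitute $s=\log a+\operatorname{Re}\Lambda$ where $|\operatorname{Re}u|$ is large, and use the boundedness of $\Lambda'$ on the remaining compact parts. This gives
$$
\int_{\mathbb R}|V'(t)|\,dt\le C\varepsilon,\qquad\int_{|t|\ge1}|V'(t+iy)|\,dt\le C\varepsilon\quad(|y|\le2\pi+1). \tag{4.1}
$$

We claim that
$$
|\widehat{V'}(\xi)|\le C\varepsilon e^{-2\pi|\xi|},\qquad\xi\in\mathbb R. \tag{4.2}
$$
For $|\xi|\le1$ this follows from (4.1). For $\xi\ge1$, move the path of integration to
$$
u(t)=t+i\big(2\pi-1/\xi+\min(|t|,1)\big),\qquad t\in\mathbb R .
$$
This path crosses the imaginary axis below $2\pi i$, so the deformation stays in $\Omega$. Its distance from $2\pi i$ is at least $1/(2\xi)$, so $|V'(u(t))|\le C\varepsilon\xi$ for $|t|\le1$. Using (4.1) for $|t|\ge1$, we get
$$
|\widehat{V'}(\xi)|\le C\varepsilon e^{-2\pi\xi}\Big(\int_{-1}^1\xi e^{-\xi|t|}dt+1\Big).
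$$
For $\xi\le-1$, use the reflected path. This proves (4.2).

The factor $e^{E(\log r)}$ adds $N_1(u)=V(u)+\overline{V(-u)}$ to (2.3). The function $\widehat{N_1''}$ is real, and by (4.2) its modulus is at most $C\varepsilon|\xi|e^{-2\pi|\xi|}$. Choose $\varepsilon_0$ so that $C\varepsilon_0\le4\pi$. Then (2.2) and Lemma 6 show that $(\operatorname{Re}\alpha)N_0+N_1$ is an exponent. Hence every $\varphi_a$ is p.d., and $W^\psi\ge0$ everywhere. ∎

## 5. Proof of Theorem 3

The idea is that the absence of zeros forces the Post–Widder approximations of $\psi$ (see [11, Ch. VII]) to converge in the complex domain.

By hypothesis, the holomorphic function
$$
G(\alpha,\beta)=\frac{\beta^\alpha}{\Gamma(\alpha)}\int_0^\infty\psi(r)\,r^\alpha e^{-\beta r}\,\frac{dr}r
$$
has no zeros on the convex domain $\mathbb H^2$. Write $G=e^\ell$ with $\ell$ holomorphic. For $p=(\alpha,\beta)\in\mathbb H^2$ and $t\ge1$, put $f_t(p)=\ell(tp)$.

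**Step 1: real points.** For $\alpha,\beta>0$ and $n=t\alpha$,
$$
G(tp)=\int_{\mathbb R}\psi\Big(\frac\alpha\beta e^s\Big)\kappa_n(s)\,ds,\qquad\kappa_n(s)=\frac{n^ne^{-n}}{\Gamma(n)}e^{-n(e^s-1-s)} .
$$
The $\kappa_n$ are probability densities. Stirling's formula and the bound $e^s-1-s\ge c\min(s^2,|s|)$ give $\kappa_n(s)\le C\sqrt n\,e^{-c\sqrt n|s|}$ for $n\ge1$. Since $\psi\circ\exp\in L^2(\mathbb R)$, it follows that
$$
G(tp)\to\psi(\alpha/\beta)\quad(t\to\infty)\qquad\text{whenever $\alpha/\beta$ is a Lebesgue point of }\psi. \tag{5.1}
$$
Let $X\subset(0,\infty)^2$ be the set of such $p$ with $\psi(\alpha/\beta)\ne0$. It has positive planar measure. For $p\in X$, the function $t\mapsto f_t(p)$ is continuous and its exponential has a nonzero limit. So $f_t(p)$ itself converges.

**Step 2: $f_t=o(t)$ locally uniformly on $\mathbb H^2$.** Let $\sigma=\operatorname{Re}\alpha$. By Cauchy–Schwarz,
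$$
|G(tp)|\le\|\psi\|\,\frac{|(t\beta)^{t\alpha}|}{|\Gamma(t\alpha)|}\cdot\frac{\Gamma(2t\sigma)^{1/2}}{(2t\operatorname{Re}\beta)^{t\sigma}} .
$$
Each numerator and each denominator here equals $t^{t\sigma}e^{O(t)}$, locally uniformly in $p$. So the real parts of $f_t/t$ are locally uniformly bounded above. Also $f_t/t\to0$ on $X$.

By the Borel–Carathéodory inequality, $\{f_t/t\}$ is a normal family. Any limit as $t\to\infty$ vanishes on $X$. By real-analyticity it then vanishes on $(0,\infty)^2$, and hence on $\mathbb H^2$. This proves Step 2.

**Step 3: $f_t$ converges.** Differentiating $G$ gives
$$
G(\alpha+1,\beta)=G(\alpha,\beta)-\frac\beta\alpha\,\partial_\beta G(\alpha,\beta).
$$
In terms of $f_t$, this reads
$$
\exp\big(f_t(\alpha+1/t,\beta)-f_t(\alpha,\beta)\big)=1-\frac{\beta}{t\alpha}\,\partial_\beta f_t(\alpha,\beta). \tag{5.2}
$$

Fix a closed ball $D\subset\mathbb C^2$ whose concentric double $2D$ lies in $\mathbb H^2$. Put
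$$
M(t)=1+\max_D|f_t|,\qquad m=M(t)/t .
$$
Then $m\ge1/t$. By Step 2, $m\to0$ and $\max_{2D}|f_t|\le t$ for large $t$.

Hadamard's three circles theorem, applied on complex lines through the centre of $D$, gives
$$
|f_t|\le M^{3/4}t^{1/4}=tm^{3/4}\qquad\text{on }2^{1/4}D .
$$
So the first and second derivatives of $f_t$ are $O(tm^{3/4})$ on a fixed neighbourhood of $D$. On $D$, the left side of (5.2) therefore equals
$$
1+t^{-1}\partial_\alpha f_t+O(m^{3/4}/t)+O(m^{3/2}).
$$
Since $1/t\le m$, both errors are $O(m^{3/2})$. For large $t$ we conclude that
$$
|\partial_tf_t|=t^{-1}\,|\alpha\,\partial_\alpha f_t+\beta\,\partial_\beta f_t|\le C\,(M(t)/t)^{3/2}\qquad\text{on }D. \tag{5.3}
$$

The function $M$ is locally Lipschitz, and (5.3) gives $M'\le C(M/t)^{3/2}$ a.e. Thus, for $t\ge t_0$ with $t_0$ large,
$$
M(t)^{-1/2}\ge M(t_0)^{-1/2}-Ct_0^{-1/2}.
$$
Since $M(t_0)=o(t_0)$, we can choose $t_0$ so that the right side is positive. Hence $M$ is bounded. By (5.3), $\partial_tf_t=O(t^{-3/2})$ on $D$, so $f_t$ converges uniformly on $D$.

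Thus $f_t$ converges on $\mathbb H^2$ to a holomorphic function $f_\infty$. Put $g(z)=f_\infty(\sqrt z,1/\sqrt z)$ for $z\in\mathbb S$. By (5.1), $e^g=\psi$ a.e. on $(0,\infty)$. ∎

## 6. Proof of Theorem 4

Let $\psi\in\mathcal P$. As in Hudson's argument [5], we first pair $\psi$ with the known positive states. By Lemma 7, $\psi$ is orthogonal to no Klauder wavelet. By Theorem 3 we may assume that $\psi=e^g$, with $g$ holomorphic on $\mathbb S$. With $g^*(z)=\overline{g(\bar z)}$,
$$
\varphi_a(u)=\exp\big(g(a\lambda(u))+g^*(a\lambda(-u))\big). \tag{6.1}
$$

For a.e. $a$, this is a continuous $L^2$ function with nonnegative Fourier transform. Testing against Gaussians shows that the transform is integrable, so $\varphi_a$ is p.d. By continuity in $a$, every $\varphi_a$ is p.d.

The right side of (6.1) is holomorphic near $i(-2\pi,2\pi)$, because $q(\theta)\in\mathbb S$. So Fact A applies with $Y=2\pi$. In particular, for every $a>0$,
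$$
\theta\mapsto\operatorname{Re}g(aq(\theta))=\tfrac12\log\varphi_a(2i\theta)\quad\text{is convex on }(-\pi,\pi). \tag{6.2}
$$

### Parts (2) and (3)

Let $h=g+g^*$, so that $h=\log|\psi|^2$ on $(0,\infty)$. Since $e^h\in L^1(dr/r)$, the function $h$ is not monotone there.

By (6.2), $\operatorname{Re}h(aq(\theta))$ is even and convex in $\theta$, hence nondecreasing on $(0,\pi)$. Thus
$$
\operatorname{Re}\big[h'(z)\,q'(\arg z)\big]\ge0\qquad(\operatorname{Im}z>0). \tag{6.3}
$$
We have
$$
q'(\theta)=i-\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}.
$$
So $\omega(\theta)=\arg q'(\theta)$ lies in $(\pi/2,\pi)$, with $\omega(0+)=\pi/2$ and $\omega(\pi-)=\pi$.

Near a zero, $h'$ takes values of every argument. So (6.3) shows that $h'$ has no zeros in the upper half-plane. It has a harmonic argument $A$ there, satisfying
$$
|A(z)+\omega(\arg z)|\le\pi/2 .
$$
In particular $A$ is bounded, and its cluster values lie in
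$$
[-\pi,0]\ \text{ at points of }(0,\infty),\qquad[-3\pi/2,-\pi/2]\ \text{ at points of }(-\infty,0). \tag{6.4}
$$

At $r>0$, the boundary value of $A$ is therefore $0$ if $h'(r)>0$, and $-\pi$ if $h'(r)<0$. Passing above a zero of order $j$ from left to right lowers $A$ by $j\pi$. So every positive zero of $h'$ is simple, and the sign changes there from $+$ to $-$. As $h$ is not monotone, there is exactly one such zero $r_0$.

The function
$$
S(z)=\frac{\sqrt z\,h'(z)}{r_0-z}
$$
is holomorphic on $\mathbb S$ and positive on $(0,\infty)$. In the upper half-plane it has the bounded harmonic argument $\frac12\arg z+A(z)-\arg(r_0-z)$. This argument has boundary value $0$ on $(0,\infty)\setminus\{r_0\}$. By (6.4), its cluster values on $(-\infty,0)$ lie in $[-\pi,0]$. The maximum principle for bounded harmonic functions gives $\operatorname{Im}S\le0$ in the upper half-plane.

A function that is holomorphic on $\mathbb S$, nonnegative on $(0,\infty)$, and has nonpositive imaginary part in the upper half-plane is a Stieltjes function [10, Ch. 7]. That is,
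$$
S(z)=b+\int_{[0,\infty)}\frac{d\mu(t)}{z+t},\qquad b\ge0,\quad\mu\ge0 .
$$
This proves (2).

The representation shows that $S(r)$ is nonincreasing and $rS(r)$ is nondecreasing. So $S(1)/r\le S(r)\le S(1)$ for $r\ge1$. Hence
$$
cr^{-1/2}\le-h'(r)\le Cr^{1/2}
$$
for large $r$, and integration gives (3).

### Part (1)

The function $P(\zeta)=e^{g(e^\zeta)}$ is holomorphic and zero-free in $|\operatorname{Im}\zeta|<\pi$. Let
$$
\Sigma=\{\operatorname{Re}u<-3,\ |\operatorname{Im}u|<2\pi\}.
$$
On this convex set,
$$
|\Lambda'(u)-1|=|\Lambda'(-u)|\le\frac13+\frac1{e^3-1}<1,
$$
so $\Lambda$ is injective on $\Sigma$. Also $\Lambda(u)=u+\log|u|+o(1)$ as $u\to\infty$ in $\overline\Sigma$.

Given $\tau<2\pi$, it follows that for large $R$ the half-strip $\{\operatorname{Re}\zeta<-R,\ |\operatorname{Im}\zeta|<\tau\}$ meets $\Lambda(\Sigma)$ and misses $\Lambda(\partial\Sigma)\supset\partial\Lambda(\Sigma)$. So this half-strip is contained in $\Lambda(\Sigma)$.

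By Fact A and (2.1), the function $\varphi_a(u)e^{-g^*(a\lambda(-u))}$ is holomorphic on $\Sigma$. For real $u$ it equals $P(\log a+\Lambda(u))$. Composing with $\Lambda^{-1}$ continues $P$ to
$$
\{\operatorname{Re}\zeta<\log a-R,\ |\operatorname{Im}\zeta|<\tau\}.
$$
Letting $a\to\infty$ and then $\tau\to2\pi$ gives the continuation to $|\operatorname{Im}\zeta|<2\pi$.

Suppose that $P$ vanishes at $\log x+i\pi$ or at $\log x-i\pi$, for some $x>0$. The function $P(\zeta)\overline{P(\bar\zeta)}$ continues $e^{h(e^\zeta)}$ and vanishes at $\log x+i\pi$, say to order $j\ge1$. So $h'(z)=j/(z+x)+O(1)$ as $z\to-x$ from above. Along $z=-x+se^{i\pi/4}$ with $s\downarrow0$, the argument of $h'$ tends to $-\pi/4$ modulo $2\pi$. This contradicts (6.4). ∎

## 7. Proof of Theorem 5

Klauder wavelets clearly satisfy the condition. Conversely, assume the condition, and keep the notation of §6.

By the identity theorem, $e^{-\alpha\zeta}P(\zeta)$ is $2\pi i$-periodic in the strip $|\operatorname{Im}\zeta|<2\pi$. By Theorem 4(1), $z^{-\alpha}\psi(z)$ therefore extends to a zero-free holomorphic function on $\mathbb C\setminus\{0\}$. So $g'$ is holomorphic on $\mathbb C\setminus\{0\}$, and
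$$
g(z)=\alpha_0\log z+\sum_{n\in\mathbb Z}c_nz^n,\qquad z\in\mathbb S .
$$
We must show that $c_n=0$ for $n\notin\{0,1\}$.

**Step 1: the modulus.** Now $h'$ is holomorphic on $\mathbb C\setminus\{0\}$ and real on the negative axis. By (6.4), $A$ has boundary value $-\pi$ a.e. on that axis. So the bounded harmonic function
$$
\arg z+A(z)-\arg(r_0-z)
$$
has boundary value $0$ a.e. on $\mathbb R$, and hence vanishes. It is an argument of $zh'(z)/(r_0-z)$, which is therefore a constant $\kappa>0$. Thus
$$
h(z)=\text{const}+\kappa(r_0\log z-z). \tag{7.1}
$$

**Step 2: the phase.** Put $\Phi(\rho)=\operatorname{Im}g(e^\rho)$ for real $\rho$. Consider the centred cumulant function
$$
K_a(u)=g(a\lambda(u))+g^*(a\lambda(-u))-h(a)-iu\,\Phi'(\log a).
$$
It satisfies $K_a(0)=K_a'(0)=0$. With $z=aq(\theta)$,
$$
K_a(2i\theta)=2\operatorname{Re}g(z)-h(a)+2\theta\,\Phi'(\log a). \tag{7.2}
$$
This is convex in $\theta$ by (6.2), and hence nonnegative. Moreover,
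$$
K_a(2i\theta)+K_a(-2i\theta)=2\big(\operatorname{Re}h(z)-h(a)\big).
$$
Using (7.1) and $a\le|z|$, we obtain
$$
0\le K_a(2i\theta)\le2\kappa\Big(r_0\log\frac\theta{\sin\theta}+2|z|\Big). \tag{7.3}
$$

Choose $d\in(0,1)$ such that $\lambda(u)\in\mathbb H$ for $|u|\le d$. Every $K_a$ is holomorphic on this disc. By Fact A and (7.3),
$$
\operatorname{Re}K_a(u)\le K_a(i\operatorname{Im}u)\le C(1+a),\qquad|u|\le d .
$$
The Borel–Carathéodory inequality gives $|K_a'''(0)|\le C(1+a)$.

We have $\Lambda(\pm u)=\pm u/2-u^2/24+O(u^4)$. So for real $u$ and $\rho=\log a$,
$$
\operatorname{Im}K_a(u)=\Phi(\rho+\Lambda(u))-\Phi(\rho+\Lambda(-u))-u\Phi'(\rho)=\frac{u^3}{24}\big(\Phi'''(\rho)-\Phi''(\rho)\big)+O(u^4).
$$
Hence $|(e^{-\rho}\Phi'')'|\le C(1+e^{-\rho})$. Integrating from $0$ gives $|\Phi''(\rho)|\le C$ for $\rho\le0$, and $|\Phi''(\rho)|\le C(1+\rho)e^\rho$ for $\rho\ge0$. A second integration, together with (7.1), gives
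$$
|\Phi'(\log a)|+|h(a)|\le C(a^{-1/2}+a^{3/2}),\qquad a>0. \tag{7.4}
$$

**Step 3: the Laurent coefficients.** For $z=Re^{i\theta}$ we have $a=R\sin\theta/\theta$. The function $(\theta/\sin\theta)^{1/2}$ is integrable on $(-\pi,\pi)$. So (7.2)–(7.4) give
$$
\int_{-\pi}^\pi|\operatorname{Re}g(Re^{i\theta})|\,d\theta\le C(R^{-1/2}+R^{3/2}),\qquad R>0 .
$$
The same bound holds after subtracting $\alpha_0\log z$ from $g$. Taking Fourier coefficients in $\theta$,
$$
|c_nR^n+\overline{c_{-n}}\,R^{-n}|\le C(R^{-1/2}+R^{3/2}),\qquad n\ge1 .
$$
Letting $R\to\infty$ gives $c_n=0$ for $n\ge2$. Letting $R\to0$ gives $c_{-n}=0$ for $n\ge1$.

Thus $\psi(r)=e^{c_0}r^{\alpha_0}e^{c_1r}$. Since $\psi\in\mathcal H$, we have $\operatorname{Re}\alpha_0>0$ and $\operatorname{Re}c_1<0$. So $\psi$ is a Klauder wavelet. ∎

## References

1. E. Berge, S. M. Berge, F. Luef, *The affine Wigner distribution*, Appl. Comput. Harmon. Anal. 56 (2022); arXiv:1912.03112. Numbering refers to the arXiv version.
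2. J. Bertrand, P. Bertrand, *A class of affine Wigner functions with extended covariance properties*, J. Math. Phys. 33 (1992).
3. P. Flandrin, *Separability, positivity, and minimum uncertainty in time-frequency energy distributions*, J. Math. Phys. 39 (1998).
4. V. Gayral, J. M. Gracia-Bondía, J. C. Várilly, *Fourier analysis on the affine group, quantization and noncompact Connes geometries*, J. Noncommut. Geom. 2 (2008).
5. R. L. Hudson, *When is the Wigner quasi-probability density non-negative?*, Rep. Math. Phys. 6 (1974).
6. C.-F. Kam, *Hudson's theorem fails for the SU(1,1) discrete series*, arXiv:2609.07242.
7. J. M. Lilly, S. C. Olhede, *Generalized Morse wavelets as a superfamily of analytic wavelets*, IEEE Trans. Signal Process. 60 (2012); arXiv:1203.3380.
8. E. Lukacs, *Characteristic Functions*, 2nd ed., Griffin, 1970.
9. B. Molnár, M. G. Benedict, J. Bertrand, *Coherent states and the role of the affine group in the quantum mechanics of the Morse potential*, J. Phys. A 34 (2001).
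10. R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
11. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
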